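\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\title{Tropical trigonal curves: a complete criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, on an arbitrary tropical curve, which divisors of degree $3$ and positive Baker--Norine rank come from a harmonic morphism from a tropical modification to a tree. There is a single obstruction, read off from the position of three points along a class of $2$-edge cuts. This removes the hypothesis from a theorem of Melo and Zheng and also corrects it: there is a divisorially trigonal curve of genus $6$ which is neither trigonal nor a necklace. We then decide which necklaces are trigonal, and we characterize the divisors on weighted tropical curves that are tropicalizations of a $g^1_3$.
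\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A smooth algebraic curve carries a $g^1_d$ exactly when it covers $\mathbb P^1$ with degree at most $d$. When the curve degenerates, such covers give way to the admissible covers of \cite{HM}, and both descriptions leave a trace on the dual metric graph $\Gamma$. One calls $\Gamma$ \emph{divisorially $d$-gonal} if it has a divisor of degree $d$ and positive rank. One calls it \emph{$d$-gonal} if some tropical modification of $\Gamma$ has a finite harmonic morphism of degree $d$ to a tree. Following \cite{MT}, a divisor is \emph{tree-induced} if it is equivalent to the retraction to $\Gamma$ of a fiber of such a morphism. Tree-induced divisors have positive rank.

For $d=2$ the two notions agree, by a theorem of Chan \cite{Cha}. For $d=3$ they do not, as an example of Luo shows \cite[Example 5.13]{ABBR}. Melo and Zheng \cite{MZ1} proved that they agree on $3$-edge connected metric graphs with at least four vertices; see \cite{ADMYY} for finite graphs. In \cite[Theorem 1.2]{MZ2} they state the same equivalence for all graphs other than \emph{necklaces}, that is, cycles with disjoint graphs attached at three or more separating vertices. More recently, Mascuch and Teixidor i Bigas \cite{MT} obtained the equivalence in every degree for graphs that become trees when parallel edges are identified.

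Here we treat degree $3$ with no hypothesis on the graph. Our graphs have genus at least $2$ and no leaves, and their vertices are the points of valence at least $3$. Contracting bridges affects neither the rank nor the property of being tree-induced. If $\Gamma$ has bridges, the next definitions are to be applied after contracting them.

Call two edges equivalent if they are equal or form a $2$-edge cut, and call an equivalence class $R$ a \emph{ring}. The components left after removing the open edges of $R$ are its \emph{beads}. Contracting each bead to a point turns $\Gamma$ into a circle $C_R$ with marked points.

\begin{defin}
A divisor $x_1+x_2+x_3$ is \textbf{scattered} if the $x_i$ are interior points of edges of a single ring $R$ and, for each $i$, some bead is strictly nearer in $C_R$ to $x_i$ than to the other two points.
\end{defin}

\begin{theo}\label{th:main}
Let $D$ be a divisor of degree $3$ on a metric graph $\Gamma$. The two conditions below are equivalent.
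\begin{itemize}
\item[A.] $D$ is tree-induced.
\item[B.] $D$ has positive rank and no member of $|D|$ is scattered.
\end{itemize}
In particular, $\Gamma$ is trigonal if and only if some divisor of degree $3$ satisfies {\rm B}.
\end{theo}

The criterion concerns one divisor class at a time. In two opposite situations we turn it into a statement about the graph alone. A bead is \emph{pendant} if the ring enters and leaves it at the same vertex, which is then separating.

\begin{theo}\label{th:nopendant}
Suppose that no ring of $\Gamma$ with at least three edges has a pendant bead, as happens when $\Gamma$ has no separating vertex. Then $\Gamma$ is trigonal if and only if it is divisorially trigonal.

For each $p\in\{1,2,3\}$ the equivalence fails on a graph whose only ring with more than two edges has three beads, exactly $p$ of them pendant.
\end{theo}

A necklace is a graph having a ring with at least three beads, \emph{all} of them pendant. The cases $p=1,2$ therefore show that \cite[Theorem 1.2]{MZ2} does not hold as stated, and Theorem \ref{th:nopendant} is a corrected form of it.

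Necklaces themselves are classified in Theorem \ref{th:neck}. Suppose for instance that on every bead, twice the attaching vertex has positive rank. Let $\ell_0,\dots,\ell_{n-1}$ be the lengths of the edges of the cycle, in cyclic order and with $\ell_0$ the largest. Then the necklace is divisorially trigonal, and it is trigonal exactly when $n=3$ or
\begin{equation}\label{eq:neck}
\ell_0\ \geq\ \ell_1+2(\ell_2+\dots+\ell_{n-2})+\ell_{n-1}.
\end{equation}

Finally we compare with algebraic curves. Tropicalizations of hyperelliptic curves are singled out by a bound on the number of bridges at each vertex \cite[Corollary 4.15]{ABBR}; see also \cite{Cap,KY}. Theorem \ref{th:lift} is the trigonal counterpart, valid for every stable weighted tropical curve. Without bridges it reads as follows. Write $D_v$ for the $v$-reduced divisor equivalent to $D$. Let $\delta(v)$ count the directions at $v$ along which some rational function with divisor $D_{u'}-D_u$, for vertices $u,u'$, has slope $2$.

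\begin{theo}\label{th:liftintro}
Let $(\Gamma_0,w)$ be a bridgeless stable weighted tropical curve, and let $\Gamma$ be obtained by attaching $w(v)$ loops at each vertex $v$. For a divisor $D$ of degree $3$ on $\Gamma_0$, the two conditions below are equivalent.
\begin{itemize}
\item[A.] The class of $D$ is the tropicalization of a $g^1_3$ on a curve with skeleton $(\Gamma_0,w)$, in residue characteristic $0$.
\item[B.] On $\Gamma$, the divisor $D$ has positive rank, no member of $|D|$ is scattered, and $\delta(v)\leq 2D_v(v)-2+2w(v)$ for every vertex $v$.
\end{itemize}
\end{theo}

The proofs are arranged as follows. Section \ref{sc:pencils} encodes harmonic morphisms by data on $\Gamma$ itself. This point of view is not new: it is close to the pseudo-harmonic morphisms of Luo \cite{Luo18}, to \cite{Kag}, and to the rank one tropical linear series of Jensen and Payne \cite{JP}. Building a morphism from the reduced divisors at the vertices is also the strategy of \cite{MT}. The new step is in Section \ref{sc:rings}: in degree $3$, tropical independence of these divisors can occur only along a ring, where it is governed by distances in $C_R$. Section \ref{sc:graphs} contains Theorem \ref{th:nopendant} and the necklaces, and Section \ref{sc:lift} deals with algebraic curves.

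\section{Divisors and morphisms to trees}\label{sc:pencils}

Until Subsection \ref{ssc:bridges}, $\Gamma$ may be any compact connected metric graph, and its vertex set $V$ any finite non-empty set containing the points of valence other than $2$.

We let $\dv(f)(x)$ be \emph{minus} the sum of the outgoing slopes of $f$ at $x$, and we write $M(f)$ for the set where $f$ is minimal. The points of an effective divisor $E$, counted with multiplicity, are its \emph{chips}. A non-empty closed subgraph $A$ \emph{can fire} if at each $x\in A$ at most $E(x)$ directions leave $A$. If $F=E+\dv(f)$ is effective, then $M(f)$ can fire and $F\leq E$ on $M(f)$.

The divisor $E$ is \emph{$q$-reduced} if every subgraph that can fire contains $q$. Each non-empty $|D|$ has a unique $q$-reduced member $D_q$. Thus $q\in M(f)$ whenever $D_q+\dv(f)\geq0$, and no member of $|D|$ has more than $D_q(q)$ chips at $q$. A divisor has positive rank as soon as each vertex of a loopless model lies in the support of a member of its linear system. For these facts see \cite{Luo11}.

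\begin{lem}\label{lm:reduced}
Let $D$ have positive rank and let $q\in\Gamma$.
\begin{itemize}
\item[(a)] $D_q$ has at least two chips on every cycle through $q$.
\item[(b)] If $\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1\cap\Gamma_2=\{q\}$, then $D_q|_{\Gamma_1}$ has positive rank on $\Gamma_1$.
\end{itemize}
\end{lem}

\begin{proof}
Given $z\in\Gamma$, choose $f$ with $D_q+\dv(f)\geq z$. Then $q\in M(f)$. For (a), take $z$ on the cycle and outside the support of $D_q$. Then $z\notin M(f)$, so two directions along the cycle leave $M(f)$. For (b), take $z\in\Gamma_1$. The slopes of $f$ from $q$ into $\Gamma_2$ are non-negative, so $D_q|_{\Gamma_1}+\dv(f|_{\Gamma_1})\geq z$.
\end{proof}

\subsection{Pencils}
Let $T$ be a compact metric tree with at least one edge. Let $\varphi\colon\Gamma\to T$ be continuous and piecewise linear, with integer slope $\mu(\xi)\geq0$ along each tangent direction $\xi$. For a direction $\tau$ at $\varphi(x)$, let $\sigma_\tau(x)$ be the sum of the $\mu(\xi)$ over the directions $\xi$ at $x$ that map to $\tau$. The map is \emph{harmonic} if $\sigma_\tau(x)$ is independent of $\tau$ for every $x$, and this number is then the \emph{local degree} at $x$. The map is \emph{finite} if no slope vanishes. A \emph{tropical modification} of $\Gamma$ is obtained by attaching trees.

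For $t\in T$, put $\sigma_t(x)=\sigma_\tau(x)$ with $\tau$ pointing towards $t$, and put $\sigma_t(x)=0$ if $t=\varphi(x)$. For $s,t\in T$, let $h_{s,t}(p)$ be the distance from $s$ to the point of $[s,t]$ nearest to $p$. Then
\begin{equation}\label{eq:h}
\dv(h_{s,t}\circ\varphi)(x)=\sigma_s(x)-\sigma_t(x).
\end{equation}

\begin{defin}
A \textbf{pencil} on $\Gamma$ is a map $\varphi$ as above together with a function $m\colon\Gamma\to\Z_{\geq0}$ such that $m(x)\geq\sigma_\tau(x)$ for all $x$ and $\tau$, and $m(x)$ equals the slope of $\varphi$ at $x$ for all but finitely many $x$. Its \textbf{fibers} are the effective divisors
\[F_t=\sum_{x\in\Gamma}\bigl(m(x)-\sigma_t(x)\bigr)x,\qquad t\in T.\]
The pencil is \textbf{finite} if $\varphi$ is. It is \textbf{non-degenerate} if $m\geq1$ on $V$ and the values of $m$ on each contracted loop add up to at least $2$.
\end{defin}

By \eqref{eq:h}, $F_t-F_s=\dv(h_{s,t}\circ\varphi)$, so a pencil has a class and a degree. A finite pencil is non-degenerate, and its class has positive rank because $F_{\varphi(x)}(x)=m(x)\geq1$.

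Increasing $m(p)$ by one adds $p$ to every fiber. A pencil restricts to a pencil on any connected subgraph. Suppose that $\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1\cap\Gamma_2=\{q\}$. Then the restriction to $\Gamma_1$ has fiber $F_{\varphi(q)}|_{\Gamma_1}$ over $\varphi(q)$. Conversely, pencils on $\Gamma_1$ and $\Gamma_2$ can be \emph{glued}: join the two trees at the images of $q$ and set $m(q)=\max(m_1(q),m_2(q))$. If $F^1,F^2$ are their fibers over the joining point, the new fiber there is
\begin{equation}\label{eq:glue}
F^1+F^2-\min\bigl(m_1(q),m_2(q)\bigr)q.
\end{equation}

\begin{lem}\label{lm:pencil}
A divisor is tree-induced if and only if its class is that of a finite pencil, if and only if its class is that of a non-degenerate pencil.
\end{lem}

\begin{proof}
Let $\varphi'\colon\Gamma'\to T$ be a harmonic morphism on a modification with retraction $\rho\colon\Gamma'\to\Gamma$. Put $\varphi=\varphi'|_\Gamma$, $E_t=\rho_*\varphi'^*(t)$ and $m(x)=E_{\varphi(x)}(x)$. Then $m(x)$ is at least the local degree, with equality where no tree is attached. Since $\rho_*\dv(f)=\dv(f|_\Gamma)$, we have $E_t-E_s=\dv(h_{s,t}\circ\varphi)$. Taking $s=\varphi(x)$ gives $E_t(x)=m(x)-\sigma_t(x)$. Hence $(\varphi,m)$ is a pencil with fibers $E_t$, and it is finite if $\varphi'$ is.

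Now take a non-degenerate pencil. Each component of $\{m=0\}$ is a contracted open interval in an edge. If its two ends coincide, then $m\geq2$ at that point. As in \cite[Proposition 2.4]{MZ1}, we \emph{fold} the interval: attach to $T$ a new edge of half its length, and map both halves isometrically onto this edge. Set $m=1$ on the interval, except that $m=2$ at its midpoint. The result is a finite pencil with the same fibers over the old tree.

Finally, given a finite pencil, attach at each $x$ and for each $\tau$ exactly $m(x)-\sigma_\tau(x)$ copies of the branch of $T$ in direction $\tau$, mapped isometrically. Only finitely many trees are attached. We get a finite harmonic morphism with local degree $m$ on $\Gamma$, whose fiber over $t$ retracts to $F_t$.
\end{proof}

\begin{rk}
By folding, our notion of trigonality is that of \cite{MZ1}, where morphisms may contract edges but not loops. Some examples in \cite{MZ2} also contract loops. A graph is trigonal in this wider sense if and only if the graph $\Gamma^\circ$ obtained by deleting its loops is trigonal in ours. Indeed, such a morphism gives a pencil with $m\geq1$ on $V$, whose restriction to $\Gamma^\circ$ is non-degenerate of degree at most $3$. Conversely, a morphism for $\Gamma^\circ$ extends by contracting the loops. So Theorem \ref{th:main} serves both conventions. Our counterexamples have no loops.
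\end{rk}

The next two lemmas relate pencils to tropical dependence; compare \cite{JP}.

\begin{lem}\label{lm:three}
If $E+\dv(f_i)$, $i=1,2,3$, are fibers of a pencil, then one of the sets $M(f_i)$ lies in the union of the other two.
\end{lem}

\begin{proof}
Say they are the fibers over $t_1,t_2,t_3$, and let $s$ be the median of these points. Normalize so that $\min f_i=0$. If $F_s=E+\dv(f)$, then $f_i=f+h_{s,t_i}\circ\varphi+c_i$ for constants $c_i$. Suppose $c_1$ is the largest, and let $x\in M(f_1)$. The functions $h_{s,t_i}$ are non-negative, and at most one of them is non-zero at $\varphi(x)$. Hence $f_j(x)\leq f_1(x)=0$ for some $j\neq1$.
\end{proof}

A square matrix $(a_{ij})$ is \emph{tropically singular} if the minimum of $\sum_ia_{i\pi(i)}$ over all permutations $\pi$ is attained at least twice.

\begin{lem}\label{lm:line}
Let $E_i=D+\dv(f_i)$, $i\in I$, be finitely many effective divisors. Suppose that every $3\times3$ matrix obtained by evaluating three of the $f_i$ at three points of $\Gamma$ is tropically singular. Then the $E_i$ are fibers of a pencil with the following property. For every $x$ and $\tau$ there are $i,j\in I$ such that the directions at $x$ mapping to $\tau$ are those along which $f_i-f_j$ increases, and $f_i-f_j$ has slope $\mu(\xi)$ along each such direction $\xi$.
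\end{lem}

\begin{proof}
If all the $E_i$ coincide, take $\varphi$ constant and $m=E_i$. Otherwise consider $\varphi=(f_i)\colon\Gamma\to\R^I/\R\mathbf 1$. Choose a finite set $W$ cutting $\Gamma$ into segments on which all the $f_i$ are linear. The matrix $(f_i(x))_{i\in I,x\in W}$ has tropical rank $2$, so it has Kapranov rank $2$ by \cite[Section 6]{DSS}. This means that $\varphi(W)$ lies on a tropical line $\Lambda$. Recall that $\Lambda$ is a tropically convex tree with unbounded ends. At each of its points, the outgoing directions are the indicator vectors $\mathbf 1_S$ of the parts $S$ of a partition of $I$ into at least two parts. We give these vectors length one.

On each of our segments the $f_i$ have at most two different slopes, since three different slopes would give a non-singular matrix by the rearrangement inequality. So the image of the segment is a point, or a segment parallel to some $\mathbf 1_S$. It is therefore the tropical convex hull of its ends. Hence $\varphi$ maps $\Gamma$ into $\Lambda$, with integer slopes.

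Let $T\subset\Lambda$ be obtained by cutting off the ends, beyond $\varphi(\Gamma)$ and the vertices of $\Lambda$. Always following the direction whose part contains $i$ leads to a leaf $t_i$ of $T$, independent of the starting point. Comparing slopes, the difference of the $i$-th and $j$-th coordinates on $T$ is $h_{t_j,t_i}$ plus a constant. By \eqref{eq:h}, $m(x):=E_i(x)+\sigma_{t_i}(x)$ does not depend on $i$. Every direction $\tau$ at $\varphi(x)$ points to some $t_i$, so $m(x)\geq\sigma_\tau(x)$. Thus $(\varphi,m)$ is a pencil with $F_{t_i}=E_i$. For the last property, take $t_i$ in direction $\tau$ and $t_j$ in another direction.
\end{proof}

\subsection{Bridges}\label{ssc:bridges}
We return to the conventions of the introduction. Let $\pi\colon\Gamma\to\overline\Gamma$ contract all bridges. It identifies the divisor classes of the two graphs and preserves ranks \cite[Section 3]{Cha}. The vertices of $\overline\Gamma$ are the points $y\in\pi(V)$, and $Y_y=\pi^{-1}(y)$ is a tree of bridges, possibly a single vertex. Let $\Gamma_\alpha$ be the components left after removing the open bridges. Each of them is a subgraph of both $\Gamma$ and $\overline\Gamma$. Given integers $m(v)$ on the vertices and $\mu(e)$ on the bridges, put
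\[\chi(y)=\sum_{v\in V\cap Y_y}m(v)-\sum_{e\subset Y_y}\mu(e).\]
We say that a pencil on $\Gamma$ and a pencil on $\overline\Gamma$ \emph{match} if they give the same map on each $\Gamma_\alpha$, up to an isometry of its image, and the same function $m$ on $\Gamma_\alpha\setminus V$.

\begin{lem}\label{lm:bridges}
\begin{itemize}
\item[(a)] Let $(\overline\varphi,\overline m)$ be a pencil on $\overline\Gamma$, and let $m(v),\mu(e)$ be positive integers with $\chi(y)=\overline m(y)$ for all $y$. Suppose that $m(v)\geq\mu(e)$ for each bridge $e$ at $v$, and that $m(v)$ is at least every $\sigma_\tau(v)$ computed on the $\Gamma_\alpha$ containing $v$. Then there is a matching pencil on $\Gamma$, of the same class, with values $m(v)$ at the vertices and slopes $\mu(e)$ on the bridges.
\item[(b)] Let $(\varphi,m)$ be a finite pencil on $\Gamma$, and let $\mu(e)$ be the smaller of its slopes at the two ends of the bridge $e$. Then there is a matching finite pencil on $\overline\Gamma$, of the same class, with $\overline m(y)\geq\chi(y)$ for all $y$.
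\end{itemize}
In particular, $D$ is tree-induced if and only if $\pi_*D$ is.
\end{lem}

\begin{proof}
Write $F^Z_t$ for the fibers of the restriction of a pencil to $Z$. Put
\[G^\alpha_t=F^{\Gamma_\alpha}_t-\sum_{v\in V\cap\Gamma_\alpha}m(v)v.\]
The class of $G^\alpha_t$ depends neither on $t$ nor on the values of $m$ at the vertices. By the definition of the fibers,
\[F_t=\sum_\alpha G_t^\alpha+\sum_yF^{Y_y}_t\quad\text{on }\Gamma,\qquad F_t=\sum_\alpha G^\alpha_t+\sum_y\overline m(y)y\quad\text{on }\overline\Gamma.\]
So matching pencils have the same class provided that $\overline m(y)=\deg F^{Y_y}_t$ for all $y$. In both parts, take one copy $T_\alpha$ of the given target tree for each $\alpha$, and map $\Gamma_\alpha$ to $T_\alpha$.

(a) For each bridge $e$, join the images of its ends by a segment of length $\mu(e)\ell(e)$, and map $e$ linearly onto it. The new target is a tree, and $\deg F^{Y_y}_t=\chi(y)$.

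(b) For each bridge, identify the images of its ends, and set $\overline m(y)=\deg F^{Y_y}_t$. This is at least $m(v)$ for every $v\in Y_y$, so we obtain a pencil. Moreover,
\[\deg F^{Y_y}_t=\sum_{v\in V\cap Y_y}m(v)+\sum_{e=ab\subset Y_y}\bigl(\deg F^e_t-m(a)-m(b)\bigr).\]
The coefficients of $F^e_{\varphi(a)}$ and $F^e_{\varphi(b)}$ at $a$ and $b$ show that $\deg F^e_t\geq m(a)+m(b)-\mu(e)$.

For the last assertion, use (b) in one direction. In the other, use (a) with all the integers on $Y_y$ equal to $\overline m(y)$.
\end{proof}

\section{Rings and scattered divisors}\label{sc:rings}

In this section $\Gamma$ is bridgeless. By Lemma \ref{lm:bridges}, this is enough for Theorem \ref{th:main}.

Rings are the C1-sets of \cite[Section 2.3]{CV}. The edges and beads of a ring alternate cyclically, and every bead is bridgeless. No bead is a point, since there are no vertices of valence $2$. So each point of a bead lies on a cycle in that bead. Once the ring is oriented, it enters a bead at a vertex $a$ and leaves it at a vertex $b$. We call these the \emph{terminals} of the bead.

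\begin{lem}\label{lm:level}
Let $E$ and $E+\dv(f)$ be effective divisors on a bridgeless metric graph.
\begin{itemize}
\item[(a)] If $\deg E=1$, then $f$ is constant. So distinct points are not equivalent.
\item[(b)] If $E=ka+b$ for points $a,b$ and some $k\geq0$, then $f(a)\leq f(b)$.
\item[(c)] If $\deg E=3$, then all slopes of $f$ have absolute value at most $2$.
\end{itemize}
\end{lem}

\begin{proof}
Take a general $\lambda$ with $\min f<\lambda<\max f$. At least two directions leave $\{f\leq\lambda\}$. The slopes along them are positive, and their sum is at most the number of chips of $E$ in $\{f\leq\lambda\}$. This gives (a) and (c). If $f(b)<f(a)$, a value $\lambda$ between these two gives a contradiction, which proves (b).
\end{proof}

Three distinct interior points $x_1,x_2,x_3$ of edges of a ring cut $\Gamma$ into three closed connected \emph{pieces}. We denote by $A_i$ the piece not containing $x_i$. The next lemma is the heart of the proof.

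\begin{lem}\label{lm:nearest}
Let $E=x_1+x_2+x_3$ be as above, on a ring $R$. Let $F=E+\dv(f)$ be effective, with at least two chips on a bead $B$ of $R$. Then $M(f)$ is the union of those $A_i$ for which the distance from $x_i$ to $B$ in $C_R$ is smallest.
\end{lem}

\begin{proof}
Say $B\subset A_3$, and orient $R$ so that $x_3,x_1,B,x_2$ come in this order. Let $d_1$ and $d_2$ be the lengths of the arcs of $C_R$ from $x_1$ to $B$ and from $B$ to $x_2$. The nearest point to $B$ is $x_1$ if $d_1<d_2$ and $x_2$ if $d_2<d_1$. If $d_1=d_2$, exactly these two are nearest.

The boundary of $M(f)$ lies in $\{x_1,x_2,x_3\}$, and at most one direction leaves $M(f)$ at each $x_i$. So $M(f)$ is a union of pieces. It does not contain $A_3$, because $F\leq E$ on $M(f)$. By symmetry it is enough to show that $M(f)=A_1\cup A_2$ implies $d_1=d_2$, and that $M(f)=A_1$ implies $d_1<d_2$.

Follow the slope of $f$ along the oriented edges of $R$. It rises by one at each chip of $E$ and drops by one at each chip of $F$, the chips in a bead being counted as we cross that bead. If a bead $B'$ with terminals $a',b'$ is entered with slope $s$ and left with slope $s'$, then
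\begin{equation}\label{eq:bead}
\dv(f|_{B'})=F|_{B'}-sa'+s'b'.
\end{equation}
By Lemma \ref{lm:level}(b), $f(a')\leq f(b')$ if $s'\geq-1$, with equality if also $s\leq1$. In both of our cases $f(x_2)=f(x_3)$.

Suppose $M(f)=A_1\cup A_2$. Then $f$ is constant near $x_3$, so the third chip of $F$ is $x_3$. The slope is $1$ from $x_1$ to $B$ and $-1$ from $B$ to $x_2$. Hence $f$ takes equal values at the two terminals of each bead on the way, and $0=f(x_2)-f(x_1)=d_1-d_2$.

Suppose $M(f)=A_1$. Then the slope is $1$ just after $x_3$ and $-1$ just before $x_2$. At most one chip of $F$ lies outside $B$. So the slope is at least $0$ from $x_3$ to $x_1$, and at least $1$ from $x_1$ to $B$. From $B$ to $x_2$ it does not increase, so it is at least $-1$ there. Consequently $f(a')\leq f(b')$ for every bead on the way, including $B$. As the slope just after $x_3$ is positive, we get $0=f(x_2)-f(x_3)>d_1-d_2$.
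\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm A.}$\Rightarrow${\rm B}]
The class of $D$ is that of a finite pencil, so $D$ has positive rank. Suppose that $E=x_1+x_2+x_3\in|D|$ is scattered, and let $B_i$ be a bead strictly nearest to $x_i$. A map to a tree is not injective on a cycle of $B_i$. So some fiber $E+\dv(f_i)$ has at least two chips on $B_i$. By Lemma \ref{lm:nearest}, $M(f_i)=A_i$ for $i=1,2,3$. This contradicts Lemma \ref{lm:three}.
\end{proof}

We include degree $2$ in the next statement for later use on beads. In that degree it is a form of Chan's theorem.

\begin{prop}\label{prp:reduced}
Let $D$ have positive rank on a bridgeless graph. Suppose either that $\deg D=2$, with any vertex set $V$ and any positive genus, or that $\deg D=3$ and no member of $|D|$ is scattered. Then Lemma \ref{lm:line} applies to the divisors $D_v$, $v\in V$. The resulting pencil is non-degenerate, and $m(v)=D_v(v)$ for all $v\in V$.
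\end{prop}

\begin{proof}
Suppose that $D_{v_i}=D+\dv(f_i)$ for $i=1,2,3$, and that some matrix $(f_i(p_j))$ is not tropically singular. Number the $p_j$ so that the identity is the unique minimizing permutation. Consider the system
\[c_i-c_j<f_j(p_i)-f_i(p_i),\qquad i\neq j.\]
Its right-hand sides have positive sum around every cycle of indices, so it has a non-empty open set of solutions. For any solution, $g_i=f_i+c_i$ is strictly smaller than the other two functions at $p_i$.

Choose a general solution. Then two of the $g_i$ agree at only finitely many points, all interior to edges, near which both are linear with different slopes. Moreover the three never agree at the same point.

Put $\theta=\min_ig_i$, $E=D+\dv(\theta)$ and $Z_i=\{\theta=g_i\}$. For $x\in Z_i$ we have $E(x)\geq D_{v_i}(x)\geq0$. The first inequality is strict if $x$ is a boundary point of $Z_i$. So $E$ is effective and has a chip at every boundary point. Each $Z_i$ is a non-empty proper subgraph, so it has at least two boundary points, as there are no bridges. Each boundary point belongs to exactly two of the $Z_i$. Hence there are at least three boundary points, which is impossible if $\deg D=2$.

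If $\deg D=3$, we conclude that $E=x_1+x_2+x_3$, where $Z_i$ is bounded by the two points other than $x_i$ and does not contain $x_i$. Any two of the $x_i$ disconnect $\Gamma$. So all three lie on one ring, and $Z_i$ is the piece $A_i$. Now $D_{v_i}=E+\dv(g_i-\theta)$ and $M(g_i-\theta)=A_i$. By Lemma \ref{lm:reduced}(a), $D_{v_i}$ has at least two chips on the bead containing $v_i$. By Lemma \ref{lm:nearest}, this bead is strictly nearest to $x_i$. Thus $E$ is scattered, a contradiction.

So Lemma \ref{lm:line} applies. As $D_v$ is a fiber, $m\geq D_v$ everywhere. Since $D_v(v)\geq1$, Lemma \ref{lm:reduced}(a) shows that the pencil is non-degenerate. Finally, $m(v)=F_{\varphi(v)}(v)\leq D_v(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm B.}$\Rightarrow${\rm A}]
Combine Proposition \ref{prp:reduced} and Lemma \ref{lm:pencil}.
\end{proof}

The use of reduced divisors was in fact forced.

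\begin{lem}\label{lm:rigid}
For a finite pencil of degree $3$ and class $D$ on a bridgeless graph, $F_{\varphi(v)}=D_v$ at every point $v$ of valence at least $3$.
\end{lem}

\begin{proof}
Put $t=\varphi(v)$, and suppose that a subgraph $A\not\ni v$ can fire for $F_t$. At least two directions leave $A$, and $F_t(v)=m(v)\geq1$. So exactly two directions leave $A$, we have $m(v)=1$, and the other two chips lie in $A$.

Since $m(v)=1$, different directions at $v$ map to different directions at $t$. As $\varphi^{-1}(t)\subset\operatorname{Supp}F_t$, they point into different components of $\Gamma\setminus\operatorname{Supp}F_t$. These components are disjoint from $A$. There are no bridges, so each of them has a further end, necessarily at a chip in $A$. This gives at least three directions leaving $A$, a contradiction.
\end{proof}

\section{Pendant beads and necklaces}\label{sc:graphs}

\subsection{Graphs which are not necklaces}
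Below, $[s]$ denotes the point with coordinate $s$ on the circle $C_R$. We write $\Theta$ for the graph with two vertices joined by three edges of length $1$.

\begin{ex}\label{ex:six}
Take a path with consecutive vertices $a,v,u,b$ and edge lengths $4,1,7$. Join $a$ to $b$ by two more edges of length $1$. Glue a copy of $\Theta$ to $v$ at one of its vertices, and another copy to $u$ at the midpoint of one of its edges. The resulting graph $\Gamma$, shown in Figure \ref{fg:six}, has genus $6$, seven vertices and no loops. Its only separating vertices are $u$ and $v$, so it is not a necklace.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\draw (0,0)--(9,0);
\draw (0,0) to[out=-30,in=210] (9,0);
\draw (0,0) to[out=-45,in=225] (9,0);
\draw (3,0)--(3,1.7);
\draw (3,0) to[bend left=50] (3,1.7);
\draw (3,0) to[bend right=50] (3,1.7);
\draw (4.8,1.3)--(5.5,0)--(6.2,1.3);
\draw (4.8,1.3) to[bend left=45] (6.2,1.3);
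\draw (4.8,1.3) to[bend right=20] (6.2,1.3);
\foreach \x/\y in {0/0,3/0,5.5/0,9/0,3/1.7,4.8/1.3,6.2/1.3}{\fill (\x,\y) circle (2pt);}
\node[left] at (0,0) {$a$}; \node[right] at (9,0) {$b$};
\node[below] at (3,0) {$v$}; \node[below] at (5.5,0) {$u$};
\node[above] at (1.4,0) {$4$}; \node[above] at (4.25,0) {$1$}; \node[above] at (7.4,0) {$7$};
\end{tikzpicture}
\caption{Divisorially trigonal, not trigonal, and not a necklace.}\label{fg:six}
\end{figure}

The path is a ring $R$, with beads at $0,4,5$ in $C_R=\R/12\Z$. We have $3v\sim2a+b\sim2u+[2]$. The divisors $3v$ and $2u$ reach the remaining vertices of the two copies of $\Theta$. So $3v$ has positive rank. But $3v\sim[3]+[7/2]+[11/2]$, which is scattered.

No other class of degree $3$ has positive rank. To see this, write $\Gamma=\Theta\cup\Gamma'$, with the two parts meeting at $v$. By Lemma \ref{lm:reduced}(a) applied at $u$, a divisor of degree $2$ and positive rank on $\Gamma'$ would be equivalent to $2u$. However $2u\sim a+[10]$, which is $b$-reduced and has no chip at $b$. So if $D$ has degree $3$ and positive rank, Lemma \ref{lm:reduced}(b) puts all the chips of $D_v$ on $\Gamma'$. Since $2v$ has rank $0$ on $\Theta$, the same lemma gives $D_v=3v$. By Theorem \ref{th:main}, $\Gamma$ is not trigonal.
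\end{ex}

\begin{ex}\label{ex:one}
Take a path with consecutive vertices $a,u,a'$ and lengths $1,3$, and an edge $b'v$ of length $5$. Join $v$ to $a$, and $a'$ to $b'$, by two edges of length $1$ each. Glue $\Theta$ to $u$ as before. Glue two copies of $K_4$ with unit lengths to $v$, each at one of its vertices. The edges $au,ua',b'v$ form a ring with beads at $0,1,4$ in $\R/9\Z$. Only the bead at $u$ is pendant.

Here $3v\sim2a+[8]\sim2u+[6]\sim a+a'+b'$, and $3v$ reaches the vertices of each $K_4$. So $3v$ has positive rank. It is equivalent to the scattered divisor $[1/2]+[3/4]+[27/4]$. As $K_4$ is not hyperelliptic, Lemma \ref{lm:reduced}(b) gives $D_v=3v$ for every $D$ of degree $3$ and positive rank. Hence this graph is not trigonal either.
\end{ex}

\begin{proof}[Proof of Theorem \ref{th:nopendant}]
The cases $p=1,2,3$ are given by Example \ref{ex:one}, Example \ref{ex:six} and Luo's example \cite[Example 5.13]{ABBR}.

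For the first assertion, let $\Gamma$ be bridgeless and let $D$ have degree $3$ and positive rank. By Theorem \ref{th:main} we may assume that some $E=x_1+x_2+x_3\in|D|$ is scattered. Its ring $R$ has at least three beads, so none of them is pendant. We will construct a pencil of degree $3$, possibly in another class.

\smallskip
\emph{Claim.} In the notation of the proof of Lemma \ref{lm:nearest}, let $B\subset A_3$ have terminals $a,b$ and satisfy $d_1\leq d_2$. Suppose that $A_2$ contains a bead, and let $B'$ be the first one after $x_3$. Then $B$ is the only bead in $A_3$, the divisor $a+b$ has positive rank on $B$, and $d_2-d_1$ is at most the length of the arc from $x_3$ to $B'$.

\smallskip
Take $z\in B$ and write $D_z=E+\dv(f)$. This divisor has at least two chips on $B$. Its third chip $y$ lies on the closed segment from $x_3$ to the entry terminal $a'$ of $B'$. Indeed, $y=x_3$ if $d_1=d_2$. Otherwise the slope after $x_3$ is $1$. If it is still $1$ on reaching $B'$, then \eqref{eq:bead} and Lemma \ref{lm:level}(a) force $y=a'$, because $B'$ is not pendant.

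It follows that $f$ is constant from $y$ to $x_1$, has slope $1$ from $x_1$ to $B$, and has slope $-1$ from $B$ to $x_2$. By \eqref{eq:bead}, any other bead in $A_3$ would have equivalent terminals, which is impossible. Also $a+b\sim D_z|_B\geq z$ on $B$, and $f(a)=f(b)$. Since $f(x_2)=f(x_3)$, the arc from $x_3$ to $y$ has length $d_2-d_1$. This proves the claim.

Suppose that some piece, say $A_1$, contains no bead. Then $A_3$ contains a bead strictly nearest to $x_2$, and $A_2$ contains one strictly nearest to $x_3$. A bead strictly nearest to $x_1$ lies in one of these two pieces, say $A_3$. By the claim it is the only bead there, a contradiction. So every piece contains a bead, and the claim applies to every bead after renumbering. Thus there is exactly one bead $B_i$ in each $A_i$, and the sum $a_i+b_i$ of its terminals has positive rank on it.

Let $p_i$ and $q_i$ be the distances along $R$ from $x_i$ to the previous and to the next bead. The claim and its mirror image give $p_2-q_1\leq q_3$ and $q_2-p_3\leq p_1$. Adding these and permuting the indices, we see that the three edge lengths of $R$ satisfy the triangle inequalities. So there are $r_1,r_2,r_3\geq0$ such that the edge between $B_i$ and $B_j$ has length $r_i+r_j$.

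By Proposition \ref{prp:reduced} and folding, $B_i$ has a finite pencil $\varphi_i\colon B_i\to T_i$ having the $a_i$-reduced divisor $a_i+b_i$ as a fiber $F_t$. By Lemma \ref{lm:level}(b), each $h_{t,s}\circ\varphi_i$ takes the same value at $a_i$ and $b_i$. Taking $s=\varphi_i(a_i)$ and then $s=\varphi_i(b_i)$ shows that these two points are equal. Call this point $t_i$; the fiber over it is $a_i+b_i$.

Join each $t_i$ to a common point $o$ by a segment of length $r_i$, as in the tripod construction of \cite[Lemma 2.2]{MZ2}. Map the edge between $B_i$ and $B_j$ isometrically onto $[t_i,t_j]$, with $m=1$ on it. This is a finite pencil on $\Gamma$. Its fiber over $o$ consists of one point on each closed edge of $R$, so it has degree $3$.
\end{proof}

\subsection{Necklaces}
After contracting bridges, a necklace is a cycle $\gamma=\R/L\Z$ with beads $B_1,\dots,B_n$, $n\geq3$, attached at points $v_1<\dots<v_n<v_1+L$. Put $\ell_i=v_{i+1}-v_i$ for $1\leq i<n$ and $\ell_0=v_1+L-v_n$. We number the points so that $\ell_0$ is the largest length, and we define the open interval
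\[J=(2v_1+v_2,\ v_{n-1}+2v_n).\]
Two effective divisors of the same degree on $\gamma$ are equivalent if and only if their chips have the same sum in $\R/L\Z$.

\begin{lem}\label{lm:circle}
If $n=3$ and $\ell_0<L/2$, the sums of the scattered divisors on $\gamma$ fill the complement of $v_1+v_2+v_3+L/2$ in $\R/L\Z$. In all other cases they fill the image of $J$.
\end{lem}

\begin{proof}
A triple can be moved off the marked points by a small change that preserves its sum, so we ignore that requirement. Fix marked points $p<q<r<p+L$. They are strictly nearest to $x,y,z$ respectively if and only if there are lifts $x<y<z<x+L$ with
\[\alpha=\tfrac{x+y}2\in(p,q),\qquad\beta=\tfrac{y+z}2\in(q,r),\qquad\eta=\tfrac{z+x+L}2\in(r,p+L).\]
In these coordinates, $x<y<z<x+L$ says that $\beta-\alpha$, $\eta-\beta$ and $\alpha+L-\eta$ are all less than $L/2$. The admissible $(\alpha,\beta,\eta)$ form an open convex set, which is non-empty because the midpoints of the three arcs are admissible. So the sums $x+y+z=\alpha+\beta+\eta-L/2$ fill an open interval, whose ends are found on the closure of this set.
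\begin{itemize}
\item[(i)] If all three arcs have length at most $L/2$, the extremes occur at $(p,q,r)$ and $(q,r,p+L)$. The interval is $(p+q+r-L/2,\ p+q+r+L/2)$.
\item[(ii)] If $r-p\leq L/2$, use $\alpha+L/2\leq\eta\leq\beta+L/2$. The extremes occur at $(p,q,p+L/2)$ and $(q,r,r+L/2)$. The interval is $(2p+q,\ q+2r)$.
\end{itemize}

If $\ell_0\geq L/2$, every triple among $v_1,\dots,v_n$ is of type (ii). All the intervals lie in $J$, and those of consecutive triples overlap and cover $J$. If $\ell_0<L/2$ and $n=3$, apply (i).

Let $\ell_0<L/2$ and $n\geq4$. The center of the circle lies in the convex hull of the marked points, so some triple $p,q,r$ is of type (i). Let $s$ be a fourth marked point. Its antipode lies in one of the three closed arcs, say $[p,q]$, and then $p,q,s$ is of type (i) too. These two triples omit different sums, so every sum occurs. On the other hand, $J$ has length $2(L-\ell_0)+v_{n-1}-v_2>L$.
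\end{proof}

Call $B_i$ \emph{light} if $2v_i$ has positive rank on $B_i$, and \emph{heavy} otherwise. Call the necklace \emph{exceptional} if $n=3$, two beads are light and attached at antipodal points, and the third has a divisor of degree $2$ and positive rank.

\begin{theo}\label{th:neck}
Let $\Gamma$ be a bridgeless necklace.
\begin{itemize}
\item[(a)] If all beads are light, then $\Gamma$ is divisorially trigonal. It is trigonal if and only if $n=3$ or \eqref{eq:neck} holds.
\item[(b)] If some bead is heavy, then $\Gamma$ is trigonal if and only if it is exceptional or there is $c\in\R/L\Z$, outside the image of $J$, with the following property. For every heavy $B_i$ we have $3v_i=c$ in $\R/L\Z$, and $B_i$ has a finite pencil of degree $3$ with $m(v_i)=3$.
\end{itemize}
\end{theo}

By Lemma \ref{lm:rigid}, the last condition says that the divisor $3v_i$ is tree-induced on $B_i$ with a loop attached at $v_i$. So it is decided by applying Theorem \ref{th:main} to a single class.

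\begin{proof}
An exceptional necklace is a union of two graphs meeting at a point, each having a divisor of degree $2$ and positive rank. It is trigonal by Proposition \ref{prp:reduced} and \eqref{eq:glue}, after raising $m$ at a point if necessary. Assume from now on that $\Gamma$ is not exceptional.

We first show that every $D$ of degree $3$ and positive rank is equivalent to an effective divisor on $\gamma$. For $q\in\gamma$, the retraction of $D_q$ to $B_i$ is $v_i$-reduced. So the part of $D_q$ outside $\gamma$ does not depend on $q$. By Lemma \ref{lm:reduced}(a) it has degree at most one. Suppose it is a point $z\in B_i\setminus\{v_i\}$. The same lemma gives $D_{v_j}=2v_j+z$ for all $j\neq i$. The divisors $2v_j$, $j\neq i$, are then equivalent, so $n=3$ and these two vertices are antipodal. By Lemma \ref{lm:reduced}(b) their beads are light. Since $2v_i\not\sim2v_j$, we have $D_{v_i}|_{B_i}=v_i+z$, which has positive rank on $B_i$. So $\Gamma$ is exceptional, contrary to our assumption.

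Now let $D$ be any effective divisor of degree $3$ on $\gamma$, with sum $c$. Then $D_{v_i}=2v_i+[c-2v_i]$. In particular, $D$ has positive rank if all beads are light. We claim that $D$ is tree-induced if and only if $c$ is not the sum of a scattered divisor on $\gamma$ and every heavy bead has the property in (b).

Suppose that $D$ is tree-induced. The first condition holds by Theorem \ref{th:main}. If $B_i$ is heavy, Lemma \ref{lm:reduced}(b) gives $D_{v_i}=3v_i$. By Lemma \ref{lm:rigid}, a finite pencil of class $D$ restricts on $B_i$ to one of degree $3$ with $m(v_i)=3$.

Conversely, assume both conditions, and replace each bead by a loop. On the new graph $D$ has positive rank and no member of $|D|$ is scattered. The pencil of Proposition \ref{prp:reduced} contracts the loops, since the functions relating the $D_{v_i}$ are constant on them. So it restricts to a pencil of class $D$ on $\gamma$, with $m(v_i)=D_{v_i}(v_i)$. Each light bead has a finite pencil of degree $2$ with $m(v_i)=2$, again by Proposition \ref{prp:reduced} and folding. Glue these pencils, and the given ones on the heavy beads, to the pencil on $\gamma$. By \eqref{eq:glue} we get a non-degenerate pencil of class $D$. This proves the claim.

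It remains to apply Lemma \ref{lm:circle}. If $n=3$, some $c$ is always available, since $J$ has length $2(L-\ell_0)\leq L$ when $\ell_0\geq L/2$. If $n\geq4$, some $c$ is available exactly when $J$ has length at most $L$, which is \eqref{eq:neck}. This proves (a).

For (b), only the case $n=3$, $\ell_0<L/2$ needs a comment. There $J$ covers $\R/L\Z$, so we must check that $3v_i\neq v_1+v_2+v_3+L/2$ in $\R/L\Z$. Equality would mean that the two edges of $\gamma$ at $v_i$ differ in length by $L/2$, which is impossible.
\end{proof}

\section{Admissible covers of degree 3 and algebraic curves}\label{sc:lift}

Let $K$ be a complete algebraically closed non-Archimedean field with value group $\R$ and residue characteristic $0$. Let $(\Gamma_0,w)$ be a stable weighted tropical curve of genus at least $2$. A divisor $D$ of degree $3$ on $\Gamma_0$ is \emph{realizable} if there are a smooth proper connected curve over $K$ with minimal skeleton $(\Gamma_0,w)$, and a divisor of positive rank on it whose retraction is equivalent to $D$.

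We use two results from \cite[Sections 2 and 3]{ABBR}. First, a finite morphism from such a curve to $\mathbb P^1$ induces a finite harmonic morphism from a modification of $\Gamma_0$ to a tree, compatibly with fibers. Second, a finite harmonic morphism to a tree arises in this way if and only if a local condition holds at each point $x$. Namely, there must be a connected cover of $\mathbb P^1$ of genus $w(x)$, of degree the local degree at $x$, whose ramification profiles over suitable distinct points are the slopes above the directions at $\varphi(x)$. Further branch points are allowed.

\begin{lem}\label{lm:RH}
The divisor $D$ is realizable if and only if its class is that of a non-degenerate pencil on $\Gamma_0$ such that $m(v)\geq2$ whenever $w(v)>0$, and at every vertex
\begin{equation}\label{eq:RH}
\sum_{\xi\text{ at }v,\ \mu(\xi)>0}\bigl(\mu(\xi)-1\bigr)\leq2m(v)-2+2w(v).
\end{equation}
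The pencil may be taken to be finite.
\end{lem}

\begin{proof}
A $g^1_3$ gives a morphism to $\mathbb P^1$, possibly after removing a base point. The proof of Lemma \ref{lm:pencil} gives a finite pencil in which $m$ is at least the local degree. We raise $m$ at the image of the base point, if there is one. The conditions follow from the Riemann--Hurwitz formula for the local covers.

Conversely, folding and attaching trees as in Lemma \ref{lm:pencil} only create slopes equal to $1$. So we get a finite harmonic morphism satisfying \eqref{eq:RH} at every point. At a point of local degree $d$ and weight $w$, add simple branch points until the total ramification is $2d-2+2w$. We need permutations of the prescribed cycle types, with trivial product, that generate a transitive subgroup of $S_d$. This is clear for $d\leq2$.

For $d=3$ we need $j$ three-cycles and $k$ transpositions, where $2j+k=4+2w$. If $j=0$, use a positive even number of copies of each of $(12)$ and $(13)$. If $k=0$, then $j\geq2$, and we combine the relations $\zeta\zeta^{-1}=1$ and $\zeta^3=1$ for a three-cycle $\zeta$. Otherwise $k\geq2$ is even, and we use that every even permutation in $S_3$ is a product of two transpositions.
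\end{proof}

Let $\Gamma$ be obtained from $\Gamma_0$ by attaching $w(v)$ loops at each vertex $v$. Suppose that $D$ has positive rank on $\Gamma$. We use the notation of Subsection \ref{ssc:bridges} and put $\overline D=\pi_*D$. For vertices $y,y'$ of $\overline\Gamma$, let $f_{y,y'}$ be a function with divisor $\overline D_{y'}-\overline D_y$. For a vertex $v$ of $\Gamma$, let $N(v)$ be the set of directions at $v$ that are not along bridges, regarded as directions in $\overline\Gamma$. We define two integers.
\begin{itemize}
\item $\delta(v)$ is the number of directions in $N(v)$ along which some $f_{y,y'}$ has slope $2$.
\item $\nu(v)$ is the least positive integer with two properties. For all $y,y'$, it is at least the sum of the positive slopes of $f_{y,y'}$ along $N(v)$. It is also at least $2$ if some loop at $v$ has no chip of $\overline D_{\pi(v)}$ in its interior.
\end{itemize}

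\begin{theo}\label{th:lift}
For a divisor $D$ of degree $3$ on $(\Gamma_0,w)$, the two conditions below are equivalent.
\begin{itemize}
\item[A.] $D$ is realizable.
\item[B.] On $\Gamma$, the divisor $D$ has positive rank and no member of $|D|$ is scattered. Moreover, there are positive integers $m(v)$ on the vertices and $\mu(e)$ on the bridges such that
\begin{itemize}
\item[(i)] $m(v)\geq\nu(v)$, and $m(v)\geq\mu(e)$ for each bridge $e$ at $v$;
\item[(ii)] $\chi(y)\leq\overline D_y(y)$ for each vertex $y$ of $\overline\Gamma$;
\item[(iii)] $\delta(v)+\sum_e(\mu(e)-1)\leq2m(v)-2+2w(v)$ for each vertex $v$, where $e$ runs over the bridges at $v$.
\end{itemize}
\end{itemize}
\end{theo}

\begin{proof}
A.$\Rightarrow$B. Take a finite pencil as in Lemma \ref{lm:RH}. Since $m\geq2$ at weighted vertices, we can fold the added loops. This gives a finite pencil $(\varphi,m)$ of class $D$ on $\Gamma$, still satisfying \eqref{eq:RH}. The first part of B now follows from Theorem \ref{th:main}.

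Define $\mu(e)$ and $(\overline\varphi,\overline m)$ by Lemma \ref{lm:bridges}(b). Clearly $m(v)\geq\mu(e)$ for the bridges at $v$. By Lemma \ref{lm:rigid}, the fiber over $\overline\varphi(y)$ is $\overline D_y$. Hence $\overline m(y)=\overline D_y(y)$, which gives (ii).

It also follows that $f_{y,y'}=h_{\overline\varphi(y),\overline\varphi(y')}\circ\overline\varphi$ up to a constant. So the directions in $N(v)$ along which $f_{y,y'}$ increases all map to one direction of the tree, and along them $f_{y,y'}$ has the same slopes as $\varphi$. These slopes therefore add up to at most $m(v)$, and (iii) follows from \eqref{eq:RH}.

Finally, suppose that a loop at $v$ has no chip of $\overline D_{\pi(v)}$ in its interior. Then no interior point of the loop maps to $\varphi(v)$. So its two directions at $v$ map to the same direction, and $m(v)\geq2$. This completes (i).

B.$\Rightarrow$A. Increasing one $m(v)$ in each $Y_y$, we may assume equality in (ii). Take the pencil on $\overline\Gamma$ given by Proposition \ref{prp:reduced}. It has $\overline m(y)=\overline D_y(y)$. By the last property in Lemma \ref{lm:line}, the numbers $\sigma_\tau(v)$ computed with $N(v)$ are at most $\nu(v)$. By that property and Lemma \ref{lm:level}(c), its slopes along $N(v)$ are at most $2$, and at most $\delta(v)$ of them equal $2$.

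Lemma \ref{lm:bridges}(a) now gives a pencil of class $D$ on $\Gamma$, which satisfies \eqref{eq:RH} by (iii). It is non-degenerate: a loop at $v$ either has a chip of $\overline D_{\pi(v)}$ in its interior, where then $m\geq1$, or it forces $m(v)\geq\nu(v)\geq2$.

Since $D$ is supported on $\Gamma_0$, the divisors $\overline D_y$ have no chips inside the added loops, and the $f_{y,y'}$ are constant on these loops. So the pencil contracts the added loops, $m=0$ in their interiors, and $m(v)\geq2$ when $w(v)>0$. Deleting them does not change the fibers, and Lemma \ref{lm:RH} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:liftintro}]
Without bridges, (ii) reads $m(v)\leq D_v(v)$. The largest choice $m(v)=D_v(v)$ satisfies (i), by Proposition \ref{prp:reduced} and Lemma \ref{lm:reduced}(a). With this choice, (iii) is the stated inequality.
\end{proof}

The inequality at the vertices is needed even for simple trivalent graphs without separating vertices. The next example adapts the one in the proof of \cite[Proposition 2.6]{MZ2}, and it shows that \cite[Theorem 2.7]{MZ2} also requires this extra condition.

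\begin{ex}
Take two vertices $v,v'$. For $i=1,2,3$, add vertices $a_i,p_i,q_i,r_i$ and edges
\[va_i,\quad a_ip_i,\quad a_iq_i,\quad p_iq_i,\quad p_ir_i,\quad q_ir_i,\quad r_iv'.\]
This graph is simple, trivalent and $2$-connected, and it has genus $8$. Choose lengths with
\[\ell(r_iv')=2\ell(va_i)+\ell(a_ip_i),\qquad0<\ell(a_iq_i)-\ell(a_ip_i)<\min\bigl(\ell(p_iq_i),\ell(q_ir_i)\bigr).\]
Let $D=2v+v'$. Moving the three chips into the $i$-th branch gives $D\sim2a_i+z_i\sim p_i+z_i'+r_i$, with $z_i$ on $r_iv'$ and $z_i'$ on $a_iq_i$. Moving all three towards $q_i$ then reaches $q_i$. So $D$ has positive rank, and the graph is trigonal by Theorem \ref{th:nopendant}.

The function with divisor $D_{a_i}-D_v$ has slope $2$ along $va_i$. Thus $\delta(v)=3>2D_v(v)-2$, and $D$ is not realizable. These metric graphs form a family of dimension $18$. The graphs of genus $8$ that have a tropical admissible cover of degree $3$, after modification, form a locus of dimension $2\cdot8+1=17$ by \cite{CD}. So a general member of the family has no such cover at all.
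\end{ex}

\end{document}
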